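\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zop}{\mathbb{Z}_{\geq0}^{\mathrm{op}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{d_{\mathrm{I}}}
\newcommand{\dup}{d_{\widehat{\Omega}}}

\title{Interleaving by Parts via Stability:\\ A Short Proof of the Join Decomposition and of Geodesicity}
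\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, M\'emoli and Stefanou showed that the interleaving distance $\dint$ between poset maps $\PP\to\QQ$ is the supremum of the distances between their parts, indexed by a join-dense subset of $\QQ$. They deduced that $\dint$ is geodesic when $\QQ$ is a complete lattice.

We obtain both results from one observation: order-preserving operations on values do not increase $\dint$. (1) Applied once to taking parts and once to joining them, it proves the decomposition. (2) Applied to the meet of two shifted maps, it proves geodesicity, with no decomposition and with only binary meets in $\QQ$. (3) Applied to joins of paths, it shows that any geodesics between the parts assemble into a geodesic.
\end{abstract}

\section{Introduction}

\paragraph{Interleavings between poset maps.}
The interleaving distance was introduced in topological data analysis to compare persistence modules over $\R$ \cite{CCGGO}. It makes sense over any poset $\PP$ equipped with a \emph{flow} \cite{BdSS,dSMS}. Many objects of interest take values in a second poset $\QQ$, and are then just order-preserving maps $\PP\to\QQ$. Simplicial filtrations, hierarchical clusterings and rank functions are all of this kind.

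\paragraph{Interleaving by parts.}
Given a join-dense subset $B\subset\QQ$, Kim, M\'emoli and Stefanou \cite{KMS} write a poset map $\FF$ as a join of \emph{parts} $\FF_b$, $b\in B$, each taking at most two values. Their main theorem \cite[Thms.~3.7 and 3.10]{KMS} is the formula
\[
\dint(\FF,\GG)=\sup_{b\in B}\dint(\FF_b,\GG_b),
\]
in which each term is also a distance between two upper sets of $\PP$. They then construct geodesics between upper sets and join these together, concluding that $\dint$ is geodesic if $\QQ$ is a complete lattice \cite[Thm.~3.13]{KMS}. Theirs is the only earlier proof of the decomposition known to us.

\paragraph{Other related work.}
Our ingredients are not new. That post-composition does not increase $\dint$ is the stability theorem of Bubenik and Scott \cite{BS} and of Bubenik, de Silva and Scott \cite{BdSS}. Its analogue for joins appears, for a union of upper sets compared with one fixed upper set, in \cite[Appendix~D]{KMS}.

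Our formula for geodesics is the one used for upper sets in \cite[Prop.~3.12]{KMS}, which in turn resembles Serra's interpolation of sets \cite{Serra}. For $\PP=\R$ it is the order-theoretic case of the right Kan extension in the interpolation lemma \cite{CdSGO,BdSN}. Scoccola \cite{Scoccola} gives categorical criteria for interleaving distances to be geodesic, and Ali and Needham \cite{AN} give an explicit interpolation of modules over $\R^n$. What we add is the observation that the stability inequality, whose proof we include, is enough for all of the results above.

\paragraph{Our contributions.}
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item We prove the decomposition theorem, in both of its forms and under the original hypotheses, by using stability twice (Thm.~\ref{thm:parts}).\label{c1}
\item We prove geodesicity directly, for every meet-semilattice $\QQ$ (Thm.~\ref{thm:geodesic}).
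\item We recover the join-assemblage of geodesics, for arbitrary geodesics between the parts (Thm.~\ref{thm:assemble}). This also justifies a step of the original argument (Rmk.~\ref{rem:step}).\label{c3}
\item We show that the hypothesis on meets is necessary for finite bounded $\QQ$ (Prop.~\ref{prop:sharp}).\label{c4}
\end{enumerate}
No result from the literature is used in the proofs.

\paragraph{Organization.}
Sec.~\ref{sec:prelim} fixes the definitions. Sec.~\ref{sec:main} proves items \ref{c1}--\ref{c3}. Sec.~\ref{sec:consequences} treats the erosion distance and item \ref{c4}. Sec.~\ref{sec:discussions} compares the two proofs.

\section{Preliminaries}\label{sec:prelim}

We recall parts of poset maps (Sec.~\ref{sec:posets}), and interleaving distances and geodesics (Sec.~\ref{sec:flows}), following \cite{KMS}.

\subsection{Posets, poset maps, and parts}\label{sec:posets}

Let $\QQ$ be a poset. A least element of $\QQ$ is called its \textbf{zero} and is written $0$. We put $b^\uparrow:=\{q\in\QQ:b\le q\}$, and call $U\subset\QQ$ an \textbf{upper set} if $b^\uparrow\subset U$ for all $b\in U$. Least upper bounds are called \textbf{joins} ($\bigvee$) and greatest lower bounds are called \textbf{meets} ($\bigwedge$). The poset $\QQ$ is a \textbf{meet-semilattice} if every pair has a meet, a \textbf{lattice} if every pair also has a join, and a \textbf{complete lattice} if every subset has both. A subset $B\subset \QQ$ is \textbf{join-dense} if each $q\in\QQ$ equals $\bigvee A$ for some $A\subset B$.

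A \textbf{poset map} is an order-preserving map. We order the set $[\PP,\QQ]$ of poset maps $\PP\to\QQ$ pointwise and write composition as juxtaposition. Joins and meets of poset maps are always taken pointwise. When they exist, they are again poset maps.

\begin{definition}
Suppose that $\QQ$ has a zero. For $b\in\QQ$, define the poset map $\pi_b:\QQ\to\QQ$ by
\[
\pi_b(q):=\begin{cases} b,& b\le q,\\ 0,&\text{otherwise.}\end{cases}
\]
The \textbf{$b$-part} of $\FF\in[\PP,\QQ]$ is $\FF_b:=\pi_b\FF$.
\end{definition}
Thus $\FF_b$ equals $b$ on the upper set $\FF^{-1}(b^\uparrow)$ and $0$ elsewhere, as in \cite[Defn.~3.4]{KMS}.

\subsection{Flows, interleavings, and geodesics}\label{sec:flows}

A \textbf{flow} on a poset $\PP$ is a family of poset maps $\Omega_t:\PP\to\PP$, $t\in[0,\infty)$, such that $\Omega_0=\mathrm{id}$, $\Omega_s\Omega_t=\Omega_{s+t}$, and $\Omega_s\le\Omega_t$ for $s\le t$. From now on $\PP$ is a poset with a flow $\Omega$. The real line carries the flow $r\mapsto r+t$.

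\begin{definition}
Maps $\FF,\GG\in[\PP,\QQ]$ are \textbf{$\eps$-interleaved} if $\FF\le\GG\Omega_\eps$ and $\GG\le\FF\Omega_\eps$. Upper sets $U,V\subset\PP$ are \textbf{$\eps$-interleaved} if $U\subset\Omega_\eps^{-1}(V)$ and $V\subset\Omega_\eps^{-1}(U)$. The \textbf{interleaving distances} $\dint(\FF,\GG)$ and $\dup(U,V)$ are the infima in $[0,\infty]$ of the respective sets of $\eps$.
\end{definition}

Since $\FF\Omega_\eps$ and $\GG\Omega_\eps$ increase with $\eps$, the maps $\FF,\GG$ are $\eps$-interleaved for every $\eps>\dint(\FF,\GG)$. The triangle inequality holds because $\FF\le\GG\Omega_\eps$ and $\GG\le\HH\Omega_\delta$ imply $\FF\le\HH\Omega_{\delta+\eps}$. So $\dint$ is an extended pseudometric. Suprema of distances are taken in $[0,\infty]$.

\begin{definition}\label{def:geodesic}
Let $\rho:=\dint(\FF,\GG)<\infty$. A family $(\HH_t)_{t\in[0,1]}$ in $[\PP,\QQ]$ is a \textbf{geodesic} from $\FF$ to $\GG$ if
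\begin{equation}\label{eq:geodesic}
\dint(\FF,\HH_0)=\dint(\HH_1,\GG)=0\quad\text{and}\quad \dint(\HH_s,\HH_t)\le|s-t|\,\rho\ \text{ for all } s,t.
\end{equation}
We call $\dint$ \textbf{geodesic} if every pair at finite distance is joined by a geodesic.
\end{definition}

This is the usual notion. The inequality in (\ref{eq:geodesic}) is automatically an equality, since for $s\le t$ the triangle inequality gives $\rho\le s\rho+\dint(\HH_s,\HH_t)+(1-t)\rho$. Also, replacing $\HH_0$ and $\HH_1$ by $\FF$ and $\GG$ changes no distance.

\section{Stability, interleaving by parts, and geodesicity}\label{sec:main}

We first prove the decomposition (Sec.~\ref{sec:parts}) and then construct geodesics (Sec.~\ref{sec:geodesics}). Both rest on Lem.~\ref{lem:stability}.

\subsection{Decomposing the interleaving distance}\label{sec:parts}

\begin{lemma}[Stability]\label{lem:stability}
Let $\QQ$ be any poset and let $\FF,\GG,\FF_i,\GG_i\in[\PP,\QQ]$.
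\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\dint(\pi\FF,\pi\GG)\le\dint(\FF,\GG)$ for every poset map $\pi:\QQ\to\QQ$.\label{s1}
\item $\dint(\bigvee_i\FF_i,\bigvee_i\GG_i)\le\sup_i\dint(\FF_i,\GG_i)$ whenever the joins exist, and likewise for meets.\label{s2}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps$ exceed the right-hand side. In \ref{s1} we have $\FF(p)\le\GG(\Omega_\eps p)$ for all $p$, and in \ref{s2} we have $\FF_i(p)\le\GG_i(\Omega_\eps p)$ for all $i$ and $p$. These inequalities are preserved by applying $\pi$, $\bigvee_i$ or $\bigwedge_i$. The same holds with the roles of $\FF$ and $\GG$ exchanged.
\end{proof}

\begin{theorem}[Interleaving by parts; {\cite[Prop.~3.5, Thms.~3.7 and 3.10]{KMS}}]\label{thm:parts}
Let $\QQ$ be a poset with a zero and let $B\subset\QQ$ be join-dense. For all $\FF,\GG\in[\PP,\QQ]$ we have $\FF=\bigvee_{b\in B}\FF_b$ and
\[
\dint(\FF,\GG)=\sup_{b\in B}\dint(\FF_b,\GG_b)=\sup_{b\in B}\dup\big(\FF^{-1}(b^\uparrow),\GG^{-1}(b^\uparrow)\big).
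\]
\end{theorem}

\begin{proof}
Each $q\in\QQ$ is the join of the elements $\pi_b(q)$, $b\in B$, because they lie below $q$ and include every subset of $B$ whose join is $q$. Hence $\FF=\bigvee_b\FF_b$ and $\GG=\bigvee_b\GG_b$, and the two halves of Lem.~\ref{lem:stability} give
\[
\dint(\FF,\GG)\ \overset{\text{(ii)}}{\le}\ \sup_{b\in B}\dint(\pi_b\FF,\pi_b\GG)\ \overset{\text{(i)}}{\le}\ \dint(\FF,\GG).
\]
The second equality holds term by term. For $b\neq0$, the inequality $\FF_b\le\GG_b\Omega_\eps$ says precisely that $\Omega_\eps$ maps $\FF^{-1}(b^\uparrow)$ into $\GG^{-1}(b^\uparrow)$. For $b=0$ both terms vanish.
\end{proof}

\subsection{Constructing geodesics}\label{sec:geodesics}

The next theorem contains \cite[Thm.~3.13]{KMS}, where $\QQ$ is a complete lattice. Its proof does not use Thm.~\ref{thm:parts}.

\begin{theorem}[Geodesicity]\label{thm:geodesic}
If $\QQ$ is a meet-semilattice, then $\dint$ is geodesic on $[\PP,\QQ]$. Explicitly, if $\rho:=\dint(\FF,\GG)<\infty$, then a geodesic from $\FF$ to $\GG$ is given by
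\begin{equation}\label{eq:meet}
\HH_t:=\FF\Omega_{t\rho}\wedge\GG\Omega_{(1-t)\rho},\qquad t\in[0,1].
\end{equation}
\end{theorem}

\begin{proof}
For $x,y\ge0$ put $\KK(x,y):=\FF\Omega_x\wedge\GG\Omega_y$. By the flow axioms, $\FF\Omega_x$ and $\FF\Omega_{x'}$ are $|x-x'|$-interleaved, and similarly for $\GG$. So Lem.~\ref{lem:stability}~\ref{s2} gives
\[
\dint\big(\KK(x,y),\KK(x',y')\big)\le\max\{|x-x'|,|y-y'|\}.
\]
In particular $\dint(\HH_s,\HH_t)\le|s-t|\rho$. For every $r>\rho$ we have $\FF\le\GG\Omega_r$, that is, $\FF=\KK(0,r)$. As $\HH_0=\KK(0,\rho)$, it follows that $\dint(\FF,\HH_0)\le r-\rho$. Hence $\dint(\FF,\HH_0)=0$, and by symmetry $\dint(\HH_1,\GG)=0$.
\end{proof}

The same lemma lets us build a geodesic from geodesics between the parts.

\begin{theorem}[Join-assemblage]\label{thm:assemble}
Let $\QQ$ be a complete lattice, let $B\subset\QQ$ be join-dense, and let $\rho:=\dint(\FF,\GG)<\infty$. For each $b\in B$, let $(\HH^b_t)_t$ be any geodesic from $\FF_b$ to $\GG_b$. Then $\HH_t:=\bigvee_{b\in B}\HH^b_t$ is a geodesic from $\FF$ to $\GG$.
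\end{theorem}

\begin{proof}
By Thm.~\ref{thm:parts}, $\FF=\bigvee_b\FF_b$, $\GG=\bigvee_b\GG_b$ and $\dint(\FF_b,\GG_b)\le\rho$. Each of the three bounds in (\ref{eq:geodesic}) now passes from the parts to their joins by Lem.~\ref{lem:stability}~\ref{s2}.
\end{proof}

Taking $\HH^b_t$ to be the path (\ref{eq:meet}) between $\FF_b$ and $\GG_b$, with $\dint(\FF_b,\GG_b)$ in place of $\rho$, gives exactly the geodesic constructed in \cite{KMS}.

\begin{remark}\label{rem:step}
The proof of \cite[Thm.~3.13]{KMS} computes $\dint(\HH_s,\HH_t)$ by applying the decomposition theorem as though $\HH^b_t$ were the $b$-part of $\HH_t$. This need not be so. Let $\QQ$ consist of a zero, a greatest element $\top$, and three incomparable elements $a,b,c$, and let $B=\{a,b,c\}$. Let $\FF:\R\to\QQ$ take the values $0,a,\top$ on $(-\infty,0)$, $[0,2)$, $[2,\infty)$, and define $\GG$ in the same way with $b$ in place of $a$. For the paths just described, $\HH^a_{1/2}$ and $\HH^b_{1/2}$ become nonzero at $1$, while $\HH^c_{1/2}$ becomes nonzero at $2$. But $a\vee b\ge c$, so the $c$-part of $\HH_{1/2}$ becomes nonzero at $1$.

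The conclusion of \cite{KMS} is unaffected, since only the upper bound from Lem.~\ref{lem:stability}~\ref{s2} is needed.
\end{remark}

\section{Consequences}\label{sec:consequences}

We apply Thm.~\ref{thm:geodesic} to a target that is not complete (Sec.~\ref{sec:erosion}) and show that its hypothesis cannot be dropped (Sec.~\ref{sec:sharp}).

\subsection{Erosion distance}\label{sec:erosion}

Let $\Zop$ denote the nonnegative integers in the reverse order. The distance $\dint$ on $[\PP,\Zop]$ is the form of Patel's erosion distance \cite{Patel} studied in \cite[Sec.~4.1]{KMS}. The poset $\Zop$ has no zero, so it is not a complete lattice. It does have binary meets, namely numerical maxima, so Thm.~\ref{thm:geodesic} applies without passing to a completion.

\begin{corollary}
If $\FF,\GG\in[\PP,\Zop]$ are at erosion distance $\rho<\infty$, then a geodesic between them is given by $\HH_t(p)=\max\{\FF(\Omega_{t\rho}\,p),\ \GG(\Omega_{(1-t)\rho}\,p)\}$.
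\end{corollary}

\subsection{Finite targets}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
Let $\QQ$ be a finite poset with a zero and a greatest element $\top$. Then $\dint$ is geodesic on $[\R,\QQ]$ if and only if $\QQ$ is a meet-semilattice.
\end{proposition}

\begin{proof}
Sufficiency is Thm.~\ref{thm:geodesic}. Conversely, suppose that $c,c'\in\QQ$ have no meet. Their common lower bounds form a nonempty finite set with no greatest element, so this set has two distinct maximal elements $a,a'$. On the intervals $(-\infty,0)$, $[0,1)$, $[1,2)$, $[2,\infty)$, let $\FF$ take the values $0,a,c,\top$ and let $\GG$ take the values $0,a',c',\top$. These maps are $1$-interleaved, so the midpoint $\HH$ of a geodesic between them would be $\tfrac34$-interleaved with both. Then
\[
a=\FF(\tfrac14)\le\HH(1)\le\FF(\tfrac74)=c\quad\text{and}\quad a'=\GG(\tfrac14)\le\HH(1)\le\GG(\tfrac74)=c'.
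\]
Thus $\HH(1)$ is a common lower bound of $c,c'$ lying above both $a$ and $a'$. Maximality forces $a=\HH(1)=a'$, a contradiction.
\end{proof}

\section{Discussions}\label{sec:discussions}

\noindent\emph{(1) Where is the argument shorter?}
The proof of the decomposition in \cite{KMS} is already elementary. It uses three propositions on joins (Props.~3.2, 3.3 and 3.5 there), the equivalence of $\FF\le\GG$ with $\FF_b\le\GG_b$ for all $b$ (Rmk.~3.6), a verification that $(\FF\Omega_\eps)_b=\FF_b\Omega_\eps$, and a further chain of equivalences for upper sets (Prop.~3.9). Once a part is written as the composite $\pi_b\FF$, the commutation with $\Omega_\eps$ is just associativity, and the theorem is one pair of stability inequalities.

The saving is larger for geodesicity. The route in \cite{KMS} goes through the whole decomposition, the flow on upper sets and its compatibility with intersections, geodesics between upper sets (Prop.~3.12), and an assembly by possibly infinite joins. The proof of Thm.~\ref{thm:geodesic} replaces all of these by a single binary meet.

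\medskip
\noindent\emph{(2) Which axioms are needed?}
The proof of Thm.~\ref{thm:parts} uses only that the $\Omega_\eps$ are poset maps increasing with $\eps$. It therefore applies verbatim to any increasing family of translations, whether or not it is a flow. The identity $\Omega_s\Omega_t=\Omega_{s+t}$ is used only for the triangle inequality and for geodesics. We have not determined which infinite posets $\QQ$ make $\dint$ geodesic over every poset with a flow.

\end{document}
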